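# Sparse Borel Determinacy for Delay Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein and Zimmermann proved that in a delay game with a Borel winning condition, either Player O wins for some delay function, or Player I has a single strategy that wins for all delay functions. That strategy uses the entire history. We show that, for every unbounded nondecreasing function g, it can be replaced by a positional strategy that makes at most g(n) decisions up to time n. Every other move is fixed in advance as a constant or a copy of an earlier decision. Each decision reads only the earlier decisions and the first g(n) letters of the opponent.

The result is optimal: no bounded g suffices, even for one fixed ω-regular condition. We also settle the four decidability questions that Klein and Zimmermann left open. For ω-regular conditions, two of these problems are Σ¹₂-complete.

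## 1. Setting and results

Let A and B be finite nonempty alphabets, and let L ⊆ A^ω × B^ω, identified with a subset of (A×B)^ω. Positions in words start at 0, and x|n is the prefix of x of length n.

A *delay function* is a map f: ℕ → ℕ∖{0}. In round i of the game Γ_f(L), Player I plays f(i) letters of A, and then Player O plays one letter of B. They produce an outcome (α,β), and O wins if it lies in L.

We say that α(n) is played at *time* n, and that β(i) is *received* at time f(0)+…+f(i). Let v_n be the prefix of β received by time n. This is the part of β that Player I knows when he plays α(n).

Following [1], a strategy for Player I proposes an infinite word in each round i, and the first f(i) letters of the proposal are played. Let u and v be the words played by I and O in the earlier rounds. The strategy is

- *output-tracking* (o.t.) if the proposal depends only on v;
- *lookahead-counting* (l.c.) if it depends only on v and |u|;
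- *input-output-tracking* (i.o.t.) if it depends only on u and v;
- *history-tracking* (h.t.) if it depends on v and f(0),…,f(i−1), which determine the whole history.

An *input-tracking* (i.t.) strategy for O is a map A* → B, applied to the letters Player I has played so far. A strategy is *omnipotent* for L if it wins Γ_f(L) for every f.

### Best previous results

The main theorem of [1] rests on Martin's Borel determinacy theorem [4].

**Theorem KZ** ([1, Section 5]). *If L is Borel, then either O wins Γ_f(L) for some f, or Player I has an omnipotent h.t. strategy.*

The same paper shows, with a non-regular condition, that "h.t." cannot be replaced by "l.c.". Using [2], it shows that the existence of an omnipotent h.t. strategy is ExpTime-complete for deterministic parity automata. It conjectures that i.o.t. strategies always suffice. It leaves open the decision problems for i.o.t., l.c., o.t. and i.t. strategies.

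Le Roux later proved a general uniformization theorem [3, Theorem 1(2)]. Apply it with action sets A^ω and (ℕ∖{0})×B, identifying histories with the same pair (u,v). It then turns omnipotent h.t. strategies into omnipotent i.o.t. strategies. I have not seen this application recorded, but I count it as part of the state of the art. It gives no bound on how much of u and v is read, or how often.

Winter and Zimmermann [5] construct finite-state strategies for O under constant lookahead, which is a different problem.

### New results

A *positional* strategy for Player I is a map π: A*×B* → A, used by playing α(n) = π(α|n, v_n). Iterating π with v held fixed produces an infinite proposal. Positional strategies are therefore special i.o.t. strategies.

**Definition.** Let g: ℕ → ℕ be nondecreasing. A positional strategy π is *g-sparse* if there is a set S ⊆ ℕ of *decision times* such that the following hold for every n and all u of length n.

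1. |S ∩ [0,n]| ≤ g(n).
2. If n ∈ S, then π(u,v) depends only on n, the letters of u at positions in S, and the first g(n) letters of v (all of v, if it is shorter).
3. If n ∉ S, then either π(u,v) is a letter depending only on n, or π(u,v) = u(s(n)), where s(n) ∈ S ∩ [0,n) depends only on n.

Let Out(τ) be the set of outcomes of a strategy τ of Player I, over all f and all β.

**Theorem 1 (sparse determinacy).** *Let g be nondecreasing and unbounded.*

*(a) For every h.t. strategy τ there is a g-sparse strategy π with Out(π) ⊆ Out(τ). Both π and its set of decision times are computable from τ and g.*

*(b) If L is Borel, then either O wins Γ_f(L) for some f, or Player I has an omnipotent g-sparse strategy.*

For example, g may be the inverse Ackermann function. Part (a) needs no assumption on a winning condition.

We prove matching lower bounds in two more generous models.

A *k-query strategy* computes α(n) by a decision tree of depth at most k that queries letters of α|n. The tree may depend arbitrarily on n, on all of v_n, and on the starting time of the current round. Every l.c. strategy is a 0-query strategy. Every g-sparse strategy with g ≤ k is a k-query strategy.

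The *width at n* of an h.t. strategy is the maximum, over v, of the number of different proposals it makes after histories in which O has played v and Player I has played n letters. Width measures the information used beyond v and n, however it is encoded. A g-sparse strategy has width at most |A|^{g(n)}.

**Theorem 2 (optimality).**

*(a) There is an ω-regular condition for which Player I has an omnipotent strategy, but no omnipotent k-query strategy for any k.*

*(b) There is a Borel condition for which Player I has an omnipotent strategy, and the width of every such strategy tends to infinity.*

So, for nondecreasing g, Borel determinacy with g-sparse strategies holds **if and only if g is unbounded**. Likewise, a positive width bound suffices for all Borel conditions if and only if it tends to infinity.

**Theorem 3 (decision problems).** *Let L be given by a deterministic parity automaton. The existence of an omnipotent strategy is*

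*(a) ExpTime-complete for i.o.t. strategies, and for g-sparse strategies for each fixed nondecreasing unbounded g;*

*(b) Σ¹₂-complete for l.c. strategies, and for o.t. strategies;*

*(c) undecidable for i.t. strategies of Player O.*

Part (a) follows at once from Theorem 1(a) and the ExpTime-completeness result quoted above. Parts (b) and (c) are proved in Sections 4 and 5.

## 2. Proof of Theorem 1

Part (b) follows from part (a) and Theorem KZ. We prove (a).

Player I will simulate τ while pretending that O's letters arrive only at widely spaced checkpoints. He recovers a simulated history from the current position by choosing the least consistent one. Well-ordering histories is a known device for simplifying strategies [3, 7, 8]. Here the order must also ensure that the simulation eventually receives every letter of O.

### Records and checkpoints

A *record* is a finite or infinite sequence

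h = (t_0,b_0)(t_1,b_1)…, with 0 < t_0 < t_1 < … and b_i ∈ B.

Let W(h) ∈ A^ω be the word that τ produces when b_i is received at time t_i. If h is finite, the last proposal is played in full. We have:

(C) W(h)(n) depends only on the entries of h whose times are at most n.

For every infinite record H with letters b_0b_1…, the pair (W(H), b_0b_1…) lies in Out(τ).

Choose *checkpoints* 0 < m_1 < m_2 < … such that

$$g(m_r)\ \ge\ \max\bigl\{\,r,\ |A|^{(|B|+1)^r}\bigr\}.$$

Let r(n) be the number of checkpoints that are at most n. Let R be the set of finite records all of whose times are checkpoints.

### A positional strategy

Let |u| = n. A *candidate* for (u,v) is a record h ∈ R such that

- all its times are at most n,
- its letters form a prefix of v, and
- W(h)|n = u.

The *key* of a record with times t_0,…,t_{k−1} is the sequence (t_0,…,t_{k−1},∞,∞,…). There are finitely many candidates for (u,v), and their keys are distinct.

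Put π_0(u,v) = W(h)(n), where h is the candidate with the lexicographically least key. If there is no candidate, use a fixed default letter. A candidate has at most r(n) ≤ g(n) entries, so π_0 reads only the first g(n) letters of v.

**Claim.** Out(π_0) ⊆ Out(τ).

*Proof.* Fix a play of π_0 with outcome (α,β). The empty record is a candidate at time 0. If h_n is the least candidate for (α|n, v_n), then α(n) = W(h_n)(n), so h_n is still a candidate at time n+1. Hence every h_n exists, and the keys of h_0, h_1, … are lexicographically nonincreasing.

Each coordinate of these keys is eventually constant. Indeed, once the coordinates before i have stabilized, coordinate i is nonincreasing in the well-order ℕ ∪ {∞}. Call its final value T_i.

Suppose some T_k is ∞, and take the least such k. Then for all large n, h_n is one fixed record h with k entries. Choose such an n that is a checkpoint, exceeds all times in h, and satisfies |v_n| > k. By (C), the record h·(n,β(k)) is also a candidate at time n. Its key is smaller than that of h, a contradiction.

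Thus H = (T_0,β(0))(T_1,β(1))… is an infinite record. Given j, choose k with T_k > j. Then choose n > j such that h_n begins with the first k+1 entries of H. By (C),

α(j) = W(h_n)(j) = W(H)(j).

So α = W(H), and (α,β) ∈ Out(τ). ∎

### Making the decisions sparse

Define the *n-th column* C_n: R → A by C_n(h) = W(h)(n), and put

S = { n : C_n is not constant, and C_n ≠ C_j for all j < n }.

By (C), each of C_0,…,C_n depends only on the entries of h at the first r(n) checkpoints. Each checkpoint carries a letter of B or nothing, which gives (|B|+1)^{r(n)} possibilities. If r(n) = 0, all these columns are constant, and S ∩ [0,n] is empty. Otherwise

$$|S\cap[0,n]|\ \le\ |A|^{(|B|+1)^{r(n)}}\ \le\ g(m_{r(n)})\ \le\ g(n).$$

For n ∉ S, the column C_n is either constant or equal to C_{s(n)} for some s(n) ∈ S with s(n) < n. At such a time, let π play that constant or copy position s(n), respectively. Call these the *filling rules*.

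For n ∈ S, put π(u,v) = π_0(û,v). Here û is the word of length n that agrees with u on S and is completed by the filling rules. The strategy π is g-sparse by construction.

Every finite word produced by π_0 is a prefix of some W(h) with h ∈ R, so it obeys the filling rules. By induction on time, π and π_0 generate the same plays. The Claim now gives Out(π) ⊆ Out(τ).

Finally, the checkpoints are computable from g. Finding a least candidate and comparing two columns are finite computations relative to τ. ∎

### The conjecture of Klein and Zimmermann

Conjecture 1 of [1] concerns the *skip game*. The players alternate single moves, O may skip, and O wins if she plays infinitely many real letters and the resulting pair lies in L.

A strategy of Player I is *i.o.-uniform* if, on the histories it generates, its move depends only on his own earlier letters and the sequence of O's real letters. The conjecture states that, for arbitrary L, if Player I wins the skip game, then he wins it with an i.o.-uniform strategy.

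Plays with infinitely many real letters correspond exactly to plays of delay games, with β(i) played just after α(f(0)+…+f(i)−1). A winning strategy in the skip game therefore gives an omnipotent h.t. strategy. Theorem 1(a) turns this into an omnipotent g-sparse strategy. Used in the skip game, that strategy is i.o.-uniform and winning. So the conjecture holds, even with g-sparse strategies.

## 3. Proof of Theorem 2

Take A = {a,b,c} and B = {b,c}. In both conditions below, Player I needs his first letter other than a to be β(0). As in Example 1 of [1], an omnipotent strategy must then propose a^ω in round 0. Otherwise O takes f(0) large and chooses β(0) different from that letter.

### Part (a)

Let Player I win exactly when

α ∈ (aa)* β(0) a^ω.

This condition is ω-regular. He wins for every f by waiting until β(0) is known and the time is even, playing β(0) once, and then playing a forever.

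Suppose he has an omnipotent k-query strategy, and fix β = b^ω. In every play he plays b exactly once. Let E_j be the set of positions of this b, over all plays in which it occurs in one of the rounds 0,…,j.

We have E_0 = ∅. The union of the increasing sets E_j is infinite, because f(0) is arbitrary. Let j ≥ 1 be least with |E_j| > k. Fix k+1 plays witnessing distinct positions e_0,…,e_k ∈ E_j.

Choose N with N+j−1 odd, larger than every element of the finite set E_{j−1}, and larger than the time at which round j ends in each of these plays. Consider f = (N,1,1,…), in which round i ≥ 1 consists of the single position N+i−1.

In this play, b is not played before round j, by the choice of N. It is not played in round j, because that position is odd. So it is played in some round i > j, at time n = N+i−1, after the prefix a^n. The decision tree queries at most k positions of a^n, so it misses some e_l.

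Now take the play witnessing e_l. Lengthen its round j so that round j+1 starts at time N+j, and give all later rounds length 1. The letter at position e_l is still b. Since the strategy wins, every other letter is a.

At time n in this play, the received word is b^i and the current round starts at n. The same decision tree is therefore used, and it gets the same answers. It plays a second b, a contradiction. ∎

### Part (b)

Let Player I win exactly when α = (a^m β(0))^ω for some m. This set is a countable union of closed sets. He wins by taking m = f(0).

Fix an omnipotent strategy and β = b^ω. Infinitely many values of m occur, since m ≥ f(0). Given K, choose K plays with different values of m. Choose j such that each of them shows its first b by round j.

For any sufficiently large n, lengthen round j in each of these plays so that round j+1 starts at time n. Any prefix of the next proposal may be played. That proposal must therefore be the suffix of (a^m b)^ω starting at position n. These K suffixes are distinct, so the width is at least K at all large n. ∎

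## 4. Proof of Theorem 3(b)

An o.t. or l.c. strategy τ can be coded by a real. The statement that the automaton rejects the outcome determined by τ, f and β is arithmetical in these three objects. Both problems thus have the form ∃τ ∀f ∀β (arithmetical), and lie in Σ¹₂.

For hardness we use *real-time one-counter Büchi automata*. Such an automaton is nondeterministic and has a nonnegative counter, initially 0. Each transition reads one letter, tests whether the counter is zero or positive, and adds −1, 0 or 1 to it.

**Theorem** (Finkel [6, Section 3]). *Universality of real-time one-counter Büchi automata is Π¹₂-complete.*

Given such an automaton M over an alphabet X, we construct an ω-regular condition L_M with two properties:

- If M is not universal, Player I has an omnipotent o.t. strategy.
- If Player I has an omnipotent l.c. strategy, M is not universal.

Every o.t. strategy is an l.c. strategy, so this proves both hardness claims.

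The counter will be the distance between a mark in α and a mark in β, an idea related to Finkel's simulation of counters by two-tape automata (see [6]). The main step is to force an l.c. strategy to reveal its round boundaries. The delay function can then control the counter without affecting the input word that Player I supplies.

### Forcing round boundaries

Let B = {0,1,2}. The set of *labels* is

Λ = {∘} ∪ (B × (X ∪ {⊥})).

The alphabet A consists of

- a waiting letter □;
- *fillers* a_0, a_1, b_0, b_1;
- *reports* [ℓ′,ℓ,κ], with previous label ℓ′ ∈ Λ ∪ {∗}, label ℓ ∈ Λ and colour κ ∈ {0,1}.

Call (α,β) *well formed* if α = □^n D_0 D_1 D_2 … for some n, where each *block* D_k is a nonempty finite prefix of

[ℓ_{k−1}, ℓ_k, κ] a_κ b_κ b_κ b_κ …, with κ = k mod 2.

Here ℓ_{−1} = ∗, and we require ℓ_0 ∈ {β(0)} × X.

**Lemma 4.** *Let τ(v,n) be an l.c. strategy all of whose outcomes are well formed. There are integers 1 ≤ j ≤ N and a map λ: 0^j B\* → Λ with the following property.*

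*Suppose that β begins with 0^j, that round j starts at time N, and that every round from j on has length at least 2. Then α = □^N D_0 D_1 …, the block D_k is exactly the word played in round j+k, and its label is λ(β|(j+k)).*

*Proof.* Whenever n ≥ |v| ≥ 1, some history ends with O having played v and Player I having played n letters. From there, every pair (vd,n′) with d ∈ B and n′ > n can be reached in one round. Every finite word produced must be a prefix of a well-formed α.

*Step 1: the first report.* We have τ(ε,0) = □^ω, since otherwise O could contradict the value of β(0) named in the first report.

For n ≥ i ≥ 1, call (i,n) *started* if some history ending at (0^i,n) contains a report. In that case every such history contains one. Indeed, all these histories are continued by the same letter. A history without a report must continue with □ or with a report whose previous label is ∗, and a history with a report cannot continue with either.

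If (i,n) is started, so is (i,n′) for every n′ ≥ n, by lengthening the last round. No pair (1,n) is started, but some pair is. Let j ≥ 1 be least such that some (j+1,N+1) is started, and fix this N ≥ j.

For n ≥ N, the pair (j,n) is not started and (j+1,n+1) is. So τ(0^j,n) begins with the first report, which has colour 0.

*Step 2: every later round begins with a report.* We show by induction on k that if v ∈ 0^j B^k and n ≥ N+2k, then τ(v,n) begins with a report of colour k mod 2. Step 1 is the case k = 0.

Assume the statement for k, and put κ = k mod 2. Let n ≥ N+2k+2 and d ∈ B, and let y be the first letter of τ(vd,n).

Reach (vd,n) from (v,n−1). Then y directly follows a report of colour κ. So y is a_κ or a report of colour 1−κ.

Now reach (vd,n) from (v,n−2). Then y directly follows either a_κ or a report of colour 1−κ. Neither of these may be followed by a_κ. Hence y is a report of colour 1−κ.

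*Step 3: there is one report per round.* Let v ∈ 0^j B^k and n ≥ N+2k. If τ(v,n) contained a second report, end the round just after it. By Step 2, the next round begins with a report of the same colour, which is impossible.

*Step 4: the label does not depend on n.* Given n_1, n_2 ≥ N+2k, choose n′ ≥ max(n_1,n_2)+2. By Steps 2 and 3, the labels in τ(v,n_1) and τ(v,n_2) both equal the previous label recorded in the first letter of τ(v0,n′). Call this common label λ(v).

Under the hypotheses of the lemma, round j+k starts at a time at least N+2k. The conclusion follows. ∎

### The winning condition

In a well-formed pair, call a block *marked* if its label is not ∘. We use the following notation, where the lists may be finite.

- 0 = k_0 < k_1 < … are the indices of the marked blocks.
- q_s is the position at which D_{k_s} begins, and (e_s,x_s) is its label.
- p_0 < p_1 < … are the positions p ≥ 1 with β(p) ≠ 0.

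A pair belongs to L_M, and so is won by O, if it is not well formed or if it satisfies one of the next two conditions.

**(Test)** For some s, both of the following hold:

- q_i and p_i exist and are equal for all i ≤ s, and all blocks before position q_s have length 3;
- q_{s+1} does not exist, or e_{s+1} ≠ β(p_s), or x_{s+1} = ⊥.

**(Run)** All of the following hold:

- both lists of marks are infinite, and no x_s is ⊥;
- q_0 = p_0, and q_s ≤ p_s < q_{s+1} for all s;
- every unmarked block has length 3;
- the finite transition graph of M has a path from the initial state that visits accepting states infinitely often, and whose s-th transition reads x_s, has the test "zero" exactly when q_s = p_s, and adds 3 − |D_{k_s}|.

These conditions are effectively definable in monadic second-order logic over ω-words. In (Test), the equalities say that the two sets of marks coincide up to a given position. In (Run), the inequalities say that the marks alternate. Given alternation, q_s = p_s just means β(q_s) ≠ 0. So a deterministic parity automaton for L_M can be computed from M.

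### From a rejected word to an o.t. strategy

Suppose M rejects x ∈ X^ω. Player I proposes □^ω in round 0. In round k+1, knowing β(0),…,β(k), he proposes

[ℓ_{k−1}, ℓ_k, κ] a_κ b_κ^ω, with κ = k mod 2.

He sets ℓ_0 = (β(0), x(0)). For k ≥ 1, he sets ℓ_k = ∘ unless k = p_s for some s. Thus k_{s+1} = p_s. For k = p_s, he sets ℓ_k = (β(p_s), x(s+1)) if

$$p_s=p_0+3k_s, \tag{1}$$

and ℓ_k = (β(p_s), ⊥) otherwise. This is an o.t. strategy, and all its outcomes are well formed.

If the first clause of (Test) holds for s, then p_s = q_s = q_0+3k_s = p_0+3k_s. So the next mark exists and has label (β(p_s), x(s+1)). Hence (Test) fails.

Suppose (Run) holds. No x_s is ⊥, so (1) holds for all s and x_s = x(s). Put c_s = p_s − q_s ≥ 0. Then c_0 = 0, and

$$c_{s+1}-c_s=3(k_{s+1}-k_s)-(q_{s+1}-q_s)=3-|D_{k_s}|.$$

The path in (Run) is therefore an accepting run of M on x, with counter values c_s. This contradicts the choice of x. So the strategy is omnipotent.

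### From an l.c. strategy to a rejected word

Let τ be an omnipotent l.c. strategy, and take j, N and λ from Lemma 4. Define β recursively:

β(i) = 1 if i = N+3k for some k ≥ 0 with λ(β|(j+k)) ≠ ∘, and β(i) = 0 otherwise.

This is well defined, because β begins with 0^j and j+k ≤ N+3k.

Let round j start at time N, and give all rounds from j on length 3. In this play, the marks of α and β coincide:

q_s = p_s = N+3k_s.

Since (Test) fails, there are infinitely many marks, no x_s is ⊥, and e_{s+1} = 1 for every s. Put x = x_0x_1… ∈ X^ω.

We first show that j+k_{s+1} > p_s. Otherwise, change β(p_s) from 1 to 2. This leaves β|(j+k_{s+1}) unchanged, and hence all labels up to block k_{s+1}. The new play satisfies (Test) at s, since e_{s+1} = 1 ≠ 2. This contradicts omnipotence.

It follows that k_{s+1} > N−j+3k_s ≥ 3k_s. Since k_s ≥ s, we get

$$p_{s+1}-p_s=3(k_{s+1}-k_s)\ \ge\ 6s+3\ >\ s+1. \tag{2}$$

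Suppose M has an accepting run on x, with counter values c_s. Then c_0 = 0 and 0 ≤ c_s ≤ s.

Keep β, but change the length of each round j+k_s to 3 − (c_{s+1} − c_s), which lies in {2,3,4}. By Lemma 4, no label changes. The marks of α now lie at q_s = p_s − c_s, and (2) gives q_s ≤ p_s < q_{s+1}. The accepting run witnesses (Run), contradicting omnipotence.

So M rejects x. This completes the proof of Theorem 3(b). ∎

## 5. Proof of Theorem 3(c)

Let σ be an i.t. strategy. For a word α, put γ(m) = σ(α|(m+1)). As f varies, O's output β ranges over exactly the infinite subsequences of γ. So σ is omnipotent if and only if (α,β) ∈ L for every α and every infinite subsequence β of the corresponding γ.

Write y ⊑ u if y is a subsequence of the finite word u. A relation on finite words is *synchronous* if a finite automaton recognizes it while reading both words in parallel, with the shorter one padded at the end.

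**Lemma 5.** *Let Δ be a finite alphabet. Given an ω-regular K ⊆ Δ^ω and a synchronous relation T on Δ\*, one can compute an ω-regular L such that the following are equivalent.*

*(i) O has an omnipotent i.t. strategy for L.*

*(ii) Some ξ ∈ K satisfies (u,y) ∉ T for every prefix u of ξ and every y ⊑ u.*

*Proof.* Let A = Δ ∪ {stop} and B = Δ ∪ {ok, no}. For a pair (α,β), let t be the first position of stop in α, and let s be the first position at which β leaves Δ. Either may be ∞. Player I wins exactly when one of the following holds.

1. s = t = ∞ and α(1)α(2)… ∉ K.
2. t < s.
3. s < ∞, β(s) = ok and t = ∞.
4. s < ∞, β(s) = no, t ∈ {s, s+1}, and α(i) = β(i−1) for all 1 ≤ i < t.
5. 1 ≤ s ≤ t < ∞, β(s) = ok, and (α(1)…α(t−1), β|(s−1)) ∈ T.

This condition is effectively ω-regular.

*(ii) implies (i).* Call a position m *offending* if α(m) = stop, or if m ≥ 1 and α(m) ≠ ξ(m−1). Let O output γ(m) = ξ(m) before the first offending position. From that position on, she always outputs ok if the offending letter is stop, and always outputs no otherwise.

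If no position is offending, then s = t = ∞ and α(1)α(2)… = ξ ∈ K, so she wins.

Otherwise, let m be the first offending position. Every infinite subsequence β of γ satisfies s ≤ m ≤ t and β|s ⊑ ξ|m. So clauses 1 and 2 fail.

If β(s) = ok, then t = m, and only clause 5 could apply. In that clause, α(1)…α(t−1) = ξ|(t−1) and β|(s−1) ⊑ ξ|(t−1). It therefore fails by (ii).

If β(s) = no, then 1 ≤ m < t, and only clause 4 could apply. It would force s = m, and hence β|m = ξ|m. It would then give α(m) = ξ(m−1), although m is offending. So it fails too.

*(i) implies (ii).* Use the delay function f ≡ 1. Let Player I begin with a fixed letter d ∈ Δ and then repeat O's last letter for as long as her letters lie in Δ.

She never leaves Δ. If she first played ok, he would win by never stopping (clause 3). If she first played no, he would win by stopping at once (clause 4). So she produces some ξ ∈ Δ^ω, and ξ ∈ K by clause 1.

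Let u = ξ|(t−1) with t ≥ 1, and consider α = d·u·stop^ω. Then γ|t = ξ|t. Clauses 2 and 4, applied to β = γ, force γ(t) = ok. For every y ⊑ u, some infinite subsequence of γ begins with y·ξ(t−1)·ok. Clause 5 then gives (u,y) ∉ T. ∎

It remains to show that (ii) is undecidable. We use the standard budget argument for lossy counter machines (see Mayr [9]) and give it in full.

### Lossy runs

Take a deterministic two-counter machine that starts with zero counters, changes at most one counter by at most 1 in each step, and empties both counters before halting. It is undecidable whether such a machine halts [10].

Add a *restart* transition from the halting state to the initial state. It requires both counters to be zero and changes nothing. Also add a third counter, updated so that every transition preserves the sum of the three counters. Guard every decrement by a nonzero test. Write δ(θ) ∈ {−1,0,1}³ for the effect of a transition θ.

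A *pseudo-run* is an infinite sequence (θ_i,z_i), with z_i ∈ ℕ³, such that consecutive transitions have matching states, each z_i satisfies the tests of θ_i, and restart occurs infinitely often. It is *lossy* if, componentwise,

$$z_{i+1}\ \le\ z_i+\delta(\theta_i)\quad\text{for all } i. \tag{3}$$

A lossy pseudo-run exists if and only if the machine halts. If it halts, repeat its computation forever with a large enough third counter. Conversely, along a lossy pseudo-run the counter sum is nonincreasing, and so eventually constant. From then on (3) is an equality, and the part between two later restarts is a halting computation.

### Encoding

Encode a pseudo-run by concatenating the segments

$$\theta_i\ c_{1,\kappa}^{\,z_i(1)}\ c_{2,\kappa}^{\,z_i(2)}\ c_{3,\kappa}^{\,z_i(3)},\qquad \kappa=i \bmod 2,$$

where the c_{k,κ} are six new letters. The set K of encodings of pseudo-runs is ω-regular.

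Let T consist of the pairs (u_0u_1, u_0y_1) such that, for some θ, k, κ and ℓ ≥ 1:

- u_1 begins with θ, contains exactly two transition letters, and ends with ℓ copies of c_{k,1−κ};
- y_1 does not contain c_{k,κ};
- 0 ≤ |u_1| − |y_1| < ℓ − δ(θ)(k).

This relation is synchronous. An automaton guesses where u_0 ends and where the suffix of length ℓ begins. The last condition compares the end of the second word with the two ends of that suffix, up to an offset of at most 1.

Let ξ ∈ K encode a pseudo-run. We show that (3) fails if and only if (u,y) ∈ T for some prefix u of ξ and some y ⊑ u.

Suppose (3) fails at step i for counter k. Put κ = i mod 2 and ℓ = z_{i+1}(k). Then ℓ > z_i(k) + δ(θ_i)(k) ≥ 0. Let u end with the last letter for counter k in segment i+1, and let u_1 be its suffix beginning at θ_i. Obtain y_1 by deleting the z_i(k) copies of c_{k,κ} from u_1. The resulting pair lies in T.

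Conversely, suppose (u,y) ∈ T, where u is a prefix of ξ and y ⊑ u. Cancelling the common prefix u_0 gives y_1 ⊑ u_1. The word u_1 begins at some θ_i and ends inside segment i+1, so κ = i mod 2. All z_i(k) copies of c_{k,κ} in u_1 must have been deleted. Hence

$$z_i(k)\ \le\ |u_1|-|y_1|\ <\ \ell-\delta(\theta_i)(k)\ \le\ z_{i+1}(k)-\delta(\theta_i)(k),$$

which violates (3).

So condition (ii) of Lemma 5 holds exactly when the machine halts. This proves Theorem 3(c). ∎
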